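# A short proof that rank 3 local systems with real trace field come from abelian schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy and Lam showed that certain rank 3 local systems on curves over number fields occur in the second cohomology of abelian schemes. Their proof runs through the rank 2 construction of Krishnamoorthy, Yang and Zuo. We give a short proof that replaces both arguments. It uses no p-divisible groups or crystals, no rigidity theorem for families of abelian varieties, and no weight-monodromy theorem.

## 1. Introduction

A *local system* is a lisse $\overline{\mathbb Q}_\ell$-sheaf. For an abelian scheme $f\colon A\to Y$ we write $H^i(A)=R^if_*\overline{\mathbb Q}_\ell$. The *cusps* of a smooth curve are the missing geometric points of its smooth compactification. We write $\mathrm{Fr}_x$ for the geometric Frobenius at a closed point $x$.

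**Theorem.** *Let $U$ be a smooth geometrically connected curve over a number field $K$. Let $L$ be an irreducible rank 3 local system on $U$ with trivial determinant and infinite geometric monodromy at some cusp. Suppose that $L$ extends to an integral model of $U$ on which the Frobenius traces at all closed points lie in a totally real number field $E\subset\overline{\mathbb Q}_\ell$. Then there is an abelian scheme $B\to U$ such that $L$ is a direct summand of $H^2(B)(1)$.*

This is the main theorem of Krishnamoorthy–Lam [KL]. Their statement allows $U$ to be shrunk, which we do not need.

### Previous work

Snowden and Tsimerman [ST] proved a rank 2 analogue for rational traces. They apply a theorem of Drinfeld modulo each prime, bound the degrees of the resulting maps to a moduli space, and deduce that such a map exists in characteristic zero.

Krishnamoorthy, Yang and Zuo [KYZ] extended this to any trace field, using split primes, the Kodaira–Spencer map and Zarhin's trick. Lam [Lam] extended their degree bound to unramified primes, with a constant depending on the prime. Both degree bounds are proved with Dieudonné theory.

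The only earlier proof of the Theorem that I know is that of [KL]. It writes $L=\mathrm{Sym}^2M$ on a cover, controls the traces of $M$ using companions, and applies the argument of [KYZ] to $M$. It then determines the Galois action on a rank 2 piece of the resulting abelian scheme.

### What is new

I keep this outline, and the ideas just listed belong to those authors. The three hard steps are replaced as follows.

| Step | In [KYZ] and [KL] | Here |
|---|---|---|
| Degree bound | $p$-divisible groups, overconvergent $F$-isocrystals, Xia's untwisting theorem, and a proof that untwisting terminates | Minimize the height in an isogeny class and factor Frobenius once (§3) |
| Passage to characteristic 0 | A stack of covers and maps, shown by a rigidity theorem to be finite flat | Any stratum of a Hom scheme that contains infinitely many of the mod $p$ points (§4) |
| Galois action | Faltings's theorems on endomorphisms and on arithmetic semisimplicity, the Rapoport–Zink spectral sequence, and weight-monodromy | $\mathrm{End}(M)$ is a summand of $\mathrm{End}(M\otimes W)$ for every $W\neq0$ (§5, Step 4) |

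The factorization in §3 is the partial Frobenius familiar from Hilbert modular varieties. Passing to the adjoint to remove an unknown twist is a device that also appears in Petrov's work [P].

The deep inputs that remain are (F1)–(F4) below and Deligne's semisimplicity theorem. The earlier proof also uses (F1)–(F4), and it uses Faltings's semisimplicity theorem in place of Deligne's. No result proved in [KL] or [KYZ] is used.

## 2. Standard facts

In (F1) and (F2), $C$ is a smooth geometrically connected curve over a finite field of characteristic different from $\ell$.

**(F1) Purity and companions** [Laf, VII.6]. Let $\mu$ be an irreducible local system on $C$ with trivial determinant. Its Frobenius eigenvalues are algebraic, and all their complex absolute values are 1. For each field automorphism $\sigma$ of $\overline{\mathbb Q}_\ell$ there is a local system $\mu^\sigma$ whose Frobenius characteristic polynomials are the $\sigma$-conjugates of those of $\mu$.

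**(F2) Drinfeld's theorem** [Dr1, Theorem 1; Dr2, Main Theorem and Remark 5]. Let $N$ be a geometrically irreducible rank 2 local system on $C$ with determinant $\overline{\mathbb Q}_\ell(-1)$ and infinite monodromy at a cusp. Suppose its Frobenius traces lie in a number field $E$. Then $N$ is a summand of $H^1(A)$ for an abelian scheme $A/C$ of dimension $[E:\mathbb Q]$ with an action of $\mathcal O_E$.

The usual statement, recalled in [KYZ, Theorem 2.2], concerns the exact trace field $E_0$ and an action up to isogeny. To get the form above, take the $[E:E_0]$-th power and pass to an isogenous abelian scheme on which the maximal order acts.

**(F3) Specialization** [SGA1, X.1, XIII.2, XIII.5]. A *good curve* $\mathfrak U=\mathfrak X\setminus\mathfrak D$ over $T$ is the complement of a divisor, finite étale over $T$, in a smooth projective $T$-curve with geometrically connected fibres. Suppose $T$ is connected, regular and of finite type over $\mathbb Z$, with generic point of characteristic 0. Let $t$ range over the geometric points of $T$.

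- (a) The image of $\pi_1(\mathfrak U_t)$ in $\pi_1(\mathfrak U)$ is $\ker(\pi_1(\mathfrak U)\to\pi_1(T))$. In particular it is independent of $t$.
- (b) If a local system on $\mathfrak U$ has infinite monodromy at a cusp of one $\mathfrak U_t$, then the same holds for every $t$.
- (c) For a finite group $G$, the number of continuous homomorphisms $\pi_1(\mathfrak U_t)\to G$ is finite and is the same for all $t$ at which $|G|$ is invertible.

No tameness hypothesis is needed, because the generic points of $\mathfrak D$ have characteristic 0. By Abhyankar's lemma, a finite étale Galois cover of $\mathfrak U$ extends to a smooth proper curve over $T$, with constant ramification index along each component of $\mathfrak D$. This gives (b), and Stein factorization gives (a).

**(F4) Hodge bundles and moduli** [FC, III.9, IV.5–6, V.2; SGA7, IX.3–4]. Let $X$ be a smooth projective connected curve over $k=\overline{\mathbb F}_p$, with $p>3$. Let $C=X\setminus D$ with $D$ finite. Let $A/C$ be an abelian scheme of dimension $g$ with constant 3-torsion. Write $A^t$ for its dual and $A^{(p)}$ for its pullback by absolute Frobenius.

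- (a) $A$ is semistable. The invariant differentials of its Néron model form a vector bundle $\omega_A$ on $X$, functorial in $A$. The bundle $\omega_{A^{(p)}}$ is the Frobenius pullback of $\omega_A$. We define the *height* by
$$h(A)=\deg\omega_A+\deg\omega_{A^t}.$$
- (b) By Zarhin's trick [Mi, 16.12], $Z(A)=(A\times A^t)^4$ has a principal polarization. Choosing one, and a level structure, gives a map $\phi_A\colon C\to\mathcal A$. Here $\mathcal A/\mathbb Z[\zeta_3,1/3]$ is the fine moduli scheme of principally polarized abelian varieties of dimension $8g$ with level 3 structure.
- (c) $\mathcal A$ is open in its minimal compactification $\mathcal A^*$, which is projective. There are an ample bundle $\mathcal O(1)$ on $\mathcal A^*$ and an integer $m>0$, depending only on $g$, such that the extension $\phi_A\colon X\to\mathcal A^*$ has degree $m\,h(A)$. In particular $h(A)\ge0$.
- (d) The Kodaira–Spencer map has logarithmic poles:
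$$\theta_A\colon\omega_A\longrightarrow\omega_{A^t}^\vee\otimes\Omega^1_X(D).$$
It is natural in $A$, and $\theta_{A^t}$ is its transpose up to sign. It commutes with base change, so $\theta_{A^{(p)}}=0$. On $C$, the map $\theta_{Z(A)}$ is identified with the differential of $\phi_A$.

The assertion about poles reduces to the principally polarized case, since $A$ is a direct factor of $Z(A)$.

## 3. The height bound

Keep the notation of (F4) and put $F=k(X)$. We identify abelian schemes over $C$ with abelian varieties over $F$ that have good reduction on $C$. Isogenies of $p$-power degree preserve both good reduction and constancy of the 3-torsion.

**Lemma 1.** *Let $B/C$ be an abelian scheme with constant 3-torsion and $\theta_B=0$. Then $B\cong A'^{(p)}$ for an abelian scheme $A'/C$ with constant 3-torsion, and every endomorphism of $B$ comes from a unique endomorphism of $A'$.*

*Proof.* By (F4d), $\theta_{Z(B)}=0$, so $d\phi_B=0$. The kernel of $d\colon F\to\Omega^1_{F/k}$ is $F^p$. Hence $\operatorname{Spec}F\to\mathcal A$ factors through $\operatorname{Spec}F^p$, and $Z(B)$ descends to $F^p$.

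The endomorphism ring of an abelian variety is unchanged by a purely inseparable field extension [Co, Theorem 3.19]. So the projector onto the first factor of $Z(B)$ descends. Therefore $B$ descends to $F^p$, together with its endomorphisms. Transporting along the isomorphism $F\to F^p$, $x\mapsto x^p$, gives $A'/F$ with $A'^{(p)}\cong B$. Finally, the relative Frobenius $A'\to B$ is an isogeny of $p$-power degree. ∎

**Proposition 2.** *Let $E$ be a number field of degree $g$ in which $p$ splits completely. Let $A/C$ be an abelian scheme of dimension $g$ with an $\mathcal O_E$-action, constant 3-torsion, and bad reduction at some cusp. Then $A$ is isogenous to an abelian scheme with the same properties and with height at most $gc$, where $c=\max(0,\deg\Omega^1_X(D))$.*

*Proof.* Heights are nonnegative integers. So we may assume that $A$ has minimal height among the isogenous abelian schemes with these properties.

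The ring $\mathcal O_E/p=\prod_{\mathfrak p\mid p}\mathbb F_p$ acts on $\omega_A$ and $\omega_{A^t}$. It splits $\theta_A$ into $g$ maps
$$\theta_{A,\mathfrak p}\colon\omega_{A,\mathfrak p}\longrightarrow\omega_{A^t,\mathfrak p}^\vee\otimes\Omega^1_X(D).$$
Put $h_{\mathfrak p}(A)=\deg\omega_{A,\mathfrak p}+\deg\omega_{A^t,\mathfrak p}$, so that $h(A)=\sum_{\mathfrak p}h_{\mathfrak p}(A)$. It suffices to show that $h_{\mathfrak p}(A)\le c$ for each $\mathfrak p$.

At a cusp of bad reduction, let $\Lambda$ be the character group of the toric part. It is a nonzero torsion-free $\mathcal O_E$-module of $\mathbb Z$-rank at most $g$, so it is invertible. Thus the reduction is purely toric, and the fibre of $\omega_A$ is $\Lambda\otimes k\cong\mathcal O_E\otimes k$. Hence each $\omega_{A,\mathfrak p}$ is a line bundle. The same holds for $A^t$.

If $\theta_{A,\mathfrak p}\neq0$, it is a nonzero map of line bundles, and comparing degrees gives $h_{\mathfrak p}(A)\le c$.

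Suppose instead that $\theta_{A,\mathfrak p}=0$. The kernel of the relative Frobenius of $A$ is killed by $p$. It is therefore a product $\prod_{\mathfrak q\mid p}I_{\mathfrak q}$, with $I_{\mathfrak q}$ killed by $\mathfrak q$. Factor Frobenius into $\mathcal O_E$-linear isogenies
$$A\xrightarrow{\ \alpha\ }B=A\Big/\prod_{\mathfrak q\ne\mathfrak p}I_{\mathfrak q}\xrightarrow{\ \beta\ }A^{(p)}.$$
Choose $e\in\mathcal O_E$ congruent to 1 modulo $\mathfrak p$ and to 0 modulo the other primes $\mathfrak q\mid p$. Then $e$ kills $\ker\alpha$, so there is $\alpha'\colon B\to A$ with $\alpha'\alpha=e$ and $\alpha\alpha'=e$. Hence $\alpha$ induces isomorphisms on the $\mathfrak p$-parts of both Hodge bundles. Likewise $1-e$ kills $\ker\beta$, so $\beta$ induces isomorphisms on the $\mathfrak q$-parts for $\mathfrak q\neq\mathfrak p$. Consequently
$$
\begin{aligned}
\theta_{B,\mathfrak p}&\cong\theta_{A,\mathfrak p}=0, & h_{\mathfrak p}(B)&=h_{\mathfrak p}(A),\\
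\theta_{B,\mathfrak q}&\cong\theta_{A^{(p)},\mathfrak q}=0, & h_{\mathfrak q}(B)&=p\,h_{\mathfrak q}(A)\qquad(\mathfrak q\ne\mathfrak p).
\end{aligned}
$$
So $\theta_B=0$, and Lemma 1 gives $B\cong A'^{(p)}$, compatibly with an $\mathcal O_E$-action on $A'$. The abelian scheme $A'$ is isogenous to $A$ and has the same properties. Its height is
$$h(A')=h(B)/p=h(A)-(1-1/p)\,h_{\mathfrak p}(A).$$
Minimality forces $h_{\mathfrak p}(A)\le0\le c$. ∎

## 4. From characteristic $p$ to characteristic zero

Let $\mathfrak U=\mathfrak X\setminus\mathfrak D$ be a good curve over a dense open $S\subset\operatorname{Spec}\mathcal O_K[1/6\ell]$, with generic fibre $U$. To *pass to a cover* means to replace $K$ by a finite extension, shrink the corresponding base $S$, and replace $\mathfrak U$ by a finite étale cover that is again a good curve. Every connected finite étale cover of $U$ or of $U_{\bar K}$ spreads out to such a cover.

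**Lemma 3.** *Let $G$ be a finite group. There is a cover $\mathfrak V\to\mathfrak U$ such that, for every geometric point $s$ of the new base, every continuous homomorphism $\pi_1(\mathfrak U_s)\to G$ is trivial on $\pi_1(\mathfrak V_s)$.*

*Proof.* Let $Q$ be a finite quotient of $\pi_1(U_{\bar K})$ through which the finitely many homomorphisms to $G$ all factor. Spread out the corresponding Galois cover to $\mathfrak V$, and invert $|G|$. Since $\mathfrak V_s$ is connected, $\mathrm{Hom}(Q,G)$ injects into $\mathrm{Hom}(\pi_1(\mathfrak U_s),G)$. By (F3c) the two sets have the same size. ∎

**Proposition 4.** *Let $M$ be a local system on $\mathfrak U$ with infinite monodromy at a cusp of $U$, and let $E$ be a number field of degree $g$. Suppose that for every $p$ and every $s\in S(\overline{\mathbb F}_p)$ there is an abelian scheme $A_s/\mathfrak U_s$ of dimension $g$, with an $\mathcal O_E$-action, such that $M|_{\mathfrak U_s}$ embeds in $H^1(A_s)$. Then, after passing to a cover, there is a principally polarized abelian scheme $Z/U$ with*
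$$\mathrm{Hom}_{U_{\bar K}}(M,H^1(Z))\neq0.$$

*Proof.* Adjoin $\zeta_3$ to $K$. By Lemma 3 with $G=\mathrm{GL}_{2g}(\mathbb F_3)$, we may assume that every $A_s$ has constant 3-torsion. By (F3b), every $A_s$ has bad reduction at a cusp.

Infinitely many primes $p$ split completely in $E$. For $s$ above these primes, Proposition 2 lets us assume $h(A_s)\le gc$, where $c$ is independent of $s$. We obtain maps $\phi_{A_s}\colon\mathfrak X_s\to\mathcal A^*$ of degree at most $mgc$.

The maps of degree at most $mgc$ from the fibres of $\mathfrak X$ to $\mathcal A^*$ are parametrized by a Hom scheme $\mathcal H$ of finite type over $S$. The maps that send the open curve into $\mathcal A$ form a constructible subset, since its complement is the image of a closed subset of $\mathfrak U\times_S\mathcal H$. Partition this subset into finitely many connected regular locally closed subschemes. One of them, $T$, contains points $\phi_{A_s}$ of infinitely many characteristics. So $T$ dominates $S$.

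The universal map $\mathfrak U_T\to\mathcal A$ gives a principally polarized abelian scheme $\mathcal Z$ on $\mathfrak U_T$. Both $M$ and $H^1(\mathcal Z)$ are representations of $\pi_1(\mathfrak U_T)$. By (F3a), the dimension of
$$\mathrm{Hom}_{\mathfrak U_t}(M,H^1(\mathcal Z))$$
is independent of the geometric point $t$ of $T$. It is nonzero at a point $t=\phi_{A_s}$, where $\mathcal Z_t=Z(A_s)$. Hence it is nonzero at any $\bar K$-point of $T$. Such a point exists, and it is defined over a finite extension of $K$. ∎

## 5. Proof of the Theorem

After inverting finitely many primes, the integral model is a good curve $\mathfrak U/S$ as in §4. Let $\rho\colon\pi_1(\mathfrak U)\to\mathrm{SL}_3(\overline{\mathbb Q}_\ell)$ be the representation given by $L$. In Steps 2–4 we pass to covers without changing notation. Step 5 returns to the original curve.

**Step 1. $L$ is irreducible on every open subgroup of $\pi_1(U_{\bar K})$.**

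Let $G^0$ be the identity component of the Zariski closure of the geometric monodromy. It is normalized by the irreducible group $\rho(\pi_1(U))$. By Clifford's argument, $L|_{G^0}$ is a direct sum of irreducible representations of equal dimension, which must be 1 or 3.

The local monodromy at the given cusp is infinite, and it is quasi-unipotent by Grothendieck's theorem [SeT, Appendix]. So $G^0$ contains a nontrivial unipotent element, which excludes dimension 1. The claim follows, because the image of any open subgroup has Zariski closure containing $G^0$.

By (F3a), the same irreducibility holds on every geometric fibre of $\mathfrak U$. This property and the infinite monodromy at a cusp both persist on covers.

**Step 2. A square root.**

Apply (F1) to the closed fibres. Under any isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, the matrix $\rho(\mathrm{Fr}_x)$ has real trace and eigenvalues of absolute value 1. So it has the same trace as its inverse. By Chebotarev's theorem, $\rho\cong\rho^\vee$.

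An irreducible self-dual representation of odd dimension is orthogonal, so $\rho$ takes values in $\mathrm{SO}_3\cong\mathrm{PGL}_2$. An element of $\mathrm{SO}_3$ with trace $a$ has characteristic polynomial $z^3-az^2+az-1$. Hence all powers of $\rho(\mathrm{Fr}_x)$ have trace in $E$, and the trace hypothesis also persists on covers.

The image of $\rho$ lies in $\mathrm{PGL}_2(R)$ for some finite extension $R/\mathbb Q_\ell$. A compact open subgroup of $\mathrm{SL}_2(R)$ not containing $-1$ maps isomorphically onto an open subgroup of $\mathrm{PGL}_2(R)$. So, after passing to a cover,
$$L\cong\mathrm{End}^0(M),$$
the traceless endomorphisms of a rank 2 local system $M$ on $\mathfrak U$ with trivial determinant. The system $M$ inherits from $L$ the irreducibility of Step 1 and the infinite monodromy at a cusp. Moreover
$$\operatorname{tr}(\mathrm{Fr}_x\mid M)^2=\operatorname{tr}(\mathrm{Fr}_x\mid L)+1\in E.\tag{1}$$

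**Step 3. An abelian scheme.**

Take the cover $\mathfrak V\to\mathfrak U$ of Lemma 3 for $G=\{\pm1\}$, and regard both curves over the new base $S$. Let $v\in S$ be a closed point with residue field $\mathbb F_q$, and put $C=\mathfrak V_v\otimes\mathbb F_{q^2}$. We claim that $M|_C$ has Frobenius traces in $E$.

Let $\mu=M|_{\mathfrak U_v}$ and $\sigma\in\mathrm{Aut}(\overline{\mathbb Q}_\ell/E)$. By (1) and Chebotarev's theorem, the companion $\mu^\sigma$ satisfies
$$(\operatorname{tr}\mu^\sigma-\operatorname{tr}\mu)(\operatorname{tr}\mu^\sigma+\operatorname{tr}\mu)=0$$
on $\pi_1(\mathfrak U_v)$. The second factor equals 4 at the identity, so the first vanishes on an open normal subgroup $\Gamma$. Since $\mu|_\Gamma$ is irreducible, $\chi=\mathrm{Hom}_\Gamma(\mu,\mu^\sigma)$ has dimension 1, and $\mu^\sigma\cong\mu\otimes\chi$. Taking determinants gives $\chi^2=1$.

By the choice of $\mathfrak V$, the character $\chi$ is geometrically trivial on $\mathfrak V_v$, so it is trivial on $C$. Thus $\mu^\sigma|_C\cong\mu|_C$. The Frobenius traces of $M|_C$ are therefore fixed by every $\sigma$, which proves the claim.

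Twist $M|_C$ by the character of $\mathrm{Gal}(\overline{\mathbb F}_q/\mathbb F_{q^2})$ that sends geometric Frobenius to $q$. The twist is geometrically isomorphic to $M|_C$, has determinant $\overline{\mathbb Q}_\ell(-1)$, and still has traces in $E$. So (F2) applies to it.

As $v$ was arbitrary, $M|_{\mathfrak V}$ satisfies the hypothesis of Proposition 4. After passing to a cover, we obtain a principally polarized abelian scheme $Z/U$ with
$$W:=\mathrm{Hom}_{U_{\bar K}}(M,H)\neq0,\qquad\text{where }H=H^1(Z).$$

**Step 4. The Galois action.**

Write $P\subset_\oplus P'$ if $P$ is a direct summand of $P'$ as a representation of the arithmetic group $\pi_1(U)$.

By Deligne's semisimplicity theorem [De, 4.2.6], $H$ is semisimple as a representation of $\pi_1(U_{\bar K})$. The group $\pi_1(U)$ permutes its isotypic components. It preserves the $M$-isotypic component, because $M$ is a representation of $\pi_1(U)$, and so it also preserves the sum of the others. Evaluation identifies the $M$-isotypic component with $M\otimes W$, equivariantly for $\pi_1(U)$. Hence $M\otimes W\subset_\oplus H$.

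Whatever the Galois action on $W$ may be, the identity and the trace split off a trivial summand of $\mathrm{End}(W)$. Therefore
$$L\ \subset_\oplus\ \mathrm{End}(M)\ \subset_\oplus\ \mathrm{End}(M\otimes W)\ \subset_\oplus\ \mathrm{End}(H)\cong H\otimes H(1)\ \subset_\oplus\ H^2(Z\times Z)(1).$$
The isomorphism comes from the polarization, and the last inclusion from the Künneth formula.

**Step 5. Return to the original curve.**

Let $U$ again denote the original curve. We have found a finite étale surjection $\pi\colon V\to U$, which includes the extensions of $K$, and a projective abelian scheme $Y=Z\times Z$ over $V$ such that $\pi^*L$ is a summand of $H^2(Y)(1)$.

Let $B=\mathrm{Res}_{V/U}Y$ be the Weil restriction. Étale locally on $U$, it is the product of the restrictions of $Y$ to the sheets of $V$. So $B$ is an abelian scheme over $U$, and the Künneth formula makes $\pi_*H^2(Y)$ a canonical summand of $H^2(B)$. The trace map, divided by $\deg\pi$, splits $L\to\pi_*\pi^*L$. Hence
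$$L\ \subset_\oplus\ \pi_*\pi^*L\ \subset_\oplus\ \pi_*H^2(Y)(1)\ \subset_\oplus\ H^2(B)(1).\qquad∎$$
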